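# $\mathcal Z$-boundaries and quasisymmetric characterization of boundaries of free products of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be the fundamental group of a non-elementary graph of groups with finite edge groups. We determine all $\mathcal Z$-boundaries of $G$, with no equivariance assumed, in terms of the $\mathcal Z$-boundaries of the vertex groups. They need not be dense amalgams. We also prove a quasisymmetric version of Świątkowski's characterization of dense amalgams. For hyperbolic $G$, it describes all metric spaces quasisymmetric to the Gromov boundary. As an application, a torsion-free group with infinitely many ends has no $\mathcal Z$-boundary, exactly one, or continuum many. In the last case one of them is not an $E\mathcal Z$-boundary of any group.

## 0. Introduction.

Let $Y$ be a nonempty metric compactum with a countable family $\mathcal Y=\mathcal Y_1\sqcup\dots\sqcup\mathcal Y_k$, $k\ge1$, of disjoint nonempty closed subsets, called *members*. A subset of $Y$ is *saturated* if it contains every member that it meets. We call $\mathcal Y$ *regular* if it satisfies the following conditions from [Sw]:

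- (a2) for each $\varepsilon>0$, only finitely many members have diameter greater than $\varepsilon$;
- (a3) every member has empty interior;
- (a4) each of the sets $\bigcup\mathcal Y_i$ is dense;
- (a5) two distinct points with no common member are separated by a saturated clopen set.

Świątkowski showed that if, in addition, all members of $\mathcal Y_i$ are copies of one space $X_i$, then $Y$ is determined up to homeomorphism [Sw, Theorem 0.2]. It is called the *dense amalgam* of $X_1,\dots,X_k$. His main result [Sw, Theorem 0.3] says that, in several settings, a group split over finite subgroups has *some* boundary *homeomorphic* to the dense amalgam of given boundaries of the factors. We describe *all* boundaries, and in the hyperbolic case we describe the boundary up to *quasisymmetry*.

For the second purpose we need scale invariant conditions. Put
$$
\operatorname{gap}S=\operatorname{dist}(S,Y\setminus S),\qquad
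\rho(x,y)=\min\Big\{d(x,y),\ \inf_{Z\in\mathcal Y}\big(d(x,Z)+d(y,Z)\big)\Big\},
$$
with $\operatorname{gap}Y=\infty$. Let $X_1,\dots,X_k$ be uniformly perfect metric compacta. A doubling metric compactum $Y$ is a *uniform amalgam* of these spaces if it has a family $\mathcal Y$ such that, for some $L\ge1$ and some $\eta$:

- (u1) each member of $\mathcal Y_i$ is an $\eta$-quasisymmetric image of $X_i$;
- (u2) $\operatorname{dist}(Z_1,Z_2)\ge\min(\operatorname{diam}Z_1,\operatorname{diam}Z_2)/L$ for distinct members $Z_1,Z_2$;
- (u3) for each $i$, every open ball of radius $r\le\operatorname{diam}Y$ contains a member of $\mathcal Y_i$ of diameter at least $r/L$;
- (u4) if $\rho(x,y)>0$, then $x$ and $y$ are separated by a saturated set $H$ with $\operatorname{gap}H\ge\rho(x,y)/L$.

The following is proved in Section 1.

**0.1 Theorem.** *Any two uniform amalgams $Y,Y'$ of $X_1,\dots,X_k$ are related by a quasisymmetric homeomorphism which carries $\mathcal Y_i$ onto $\mathcal Y_i'$ for each $i$.*

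We turn to groups. A *model* of a finitely generated group is a proper, uniformly contractible metric absolute retract (AR) coarsely equivalent to the group. A *$\mathcal Z$-boundary* of the group is the remainder of a controlled $\mathcal Z$-compactification of a model (see Subsection 2.2). For a group which acts geometrically on some AR, these are exactly the usual $\mathcal Z$-boundaries [Be], [Dr], [GM]. They include the $E\mathcal Z$-, Gromov, CAT(0) and systolic boundaries considered in [Sw]. Here is the main result.

**0.2 Theorem.** *Let a finitely generated group $G$ be the fundamental group of a finite non-elementary graph of groups with finite edge groups. Let $G_1,\dots,G_k$, $k\ge1$, be the infinite vertex groups.*

1. *A nonempty compactum is a $\mathcal Z$-boundary of $G$ if and only if it has a regular family $\mathcal Y$ in which every member of $\mathcal Y_i$ is a $\mathcal Z$-boundary of $G_i$. In any $\mathcal Z$-boundary of $G$, the limit sets of the cosets $gG_i$ form such a family. These limit sets can be prescribed, independently for each coset, among the $\mathcal Z$-boundaries of $G_i$. In particular, $G$ has a $\mathcal Z$-boundary if and only if every $G_i$ has one.*
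2. *Suppose that $G$ is hyperbolic and no $G_i$ is 2-ended. Equip Gromov boundaries with visual metrics. A metric space is quasisymmetric to $\partial G$ if and only if it is a uniform amalgam of $\partial G_1,\dots,\partial G_k$.*

Excluding 2-ended groups in (2) costs nothing, since they can be split further into finite groups. If all vertex groups are finite, then $G$ is virtually free and its boundary is the Cantor space, whose quasisymmetric characterization is due to David and Semmes [DS].

The closest earlier result to part (1) is that of Kandybo and Świątkowski [KS, Theorem A]: every $E\mathcal Z$-boundary of $G$ is the dense amalgam of the limit sets of the $G_i$. Their spaces need not be contractible, but $G$ must act on the boundary, and that theorem does not identify the limit sets as boundaries of the factors. Without the action, its conclusion is false, as Corollary 0.3 shows. Boundaries of $G$ were built from boundaries of the factors by Tirel [Ti] and Martin [Ma] (see also [Dah]), and Subsection 2.4 adapts their construction.

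As for part (2), it follows from the work of Papasoglu and Whyte [PW] that the quasisymmetry type of $\partial G$ depends only on those of the $\partial G_i$. Part (2) compares $\partial G$ with arbitrary metric spaces, and Example 3.2 applies it to a Julia set. Conditions like (u2) and (u3) are familiar from the study of Sierpiński carpets [Bo], [BLM]. Condition (u4) is a relative form of the uniform disconnectedness of [DS].

In Section 4 we deduce the following, where $\mathcal Z$-boundaries are meant in Bestvina's original sense.

**0.3 Corollary.** *Let $G=G_1*\dots*G_k*F_r$, where $k\ge1$, $k+r\ge2$, and the $G_i$ are finitely generated, torsion-free and 1-ended. Then $G$ has a $\mathcal Z$-boundary if and only if all $G_i$ do. Suppose that they do.*

1. *A nonempty compactum is a $\mathcal Z$-boundary of $G$ if and only if its nondegenerate components satisfy (a2) and (a3), each of them is a $\mathcal Z$-boundary of some $G_i$, and for each $i$ those which are $\mathcal Z$-boundaries of $G_i$ have dense union.*
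2. *If every $\mathcal Z$-boundary of every $G_i$ is the only $\mathcal Z$-boundary of some $G_j$, then $G$ has just one $\mathcal Z$-boundary up to homeomorphism. Otherwise $G$ has continuum many, and one of them is not an $E\mathcal Z$-boundary of any group.*

One point is left open. In the presence of torsion, we do not decide whether the models produced in Theorem 0.2(1) can be chosen to carry geometric actions. The question does not arise under the hypotheses of [Sw], where $G$ and the $G_i$ already act geometrically on ARs.

## 1. The quasisymmetric characterization.

A homeomorphism $f$ is *$\eta$-quasisymmetric* if $d(x,y)\le t\,d(x,z)$ implies $d(fx,fy)\le\eta(t)\,d(fx,fz)$, where $\eta$ is a homeomorphism of $[0,\infty)$. A space is *doubling* if each ball is covered by boundedly many balls of half the radius. A compactum with at least two points is *uniformly perfect* if, for some $c>0$, for every $x$ and every positive $r$ up to the diameter there is $y$ with $cr\le d(x,y)\le r$. Both properties are quantitatively preserved by quasisymmetries [He, Chapters 10–11]. Directly from the definition,
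$$
P\cap Q\ne\emptyset,\ \operatorname{diam}P\le t\operatorname{diam}Q\quad\Longrightarrow\quad
\operatorname{diam}fP\le2\eta(3t)\operatorname{diam}fQ.\tag{$*$}
$$

Fix $Y,Y'$ as in Theorem 0.1, with common $L$ and $\eta$. A constant is *absolute* if it depends only on $k$, $L$, $\eta$, the doubling constants, and the uniform perfectness constants of the $X_i$. The symbols $\lesssim$ and $\approx$ hide absolute factors. An *$M$-block* is a saturated set $S$ with $0<\operatorname{diam}S\le M\operatorname{gap}S$. Blocks are clopen.

We shall cut $Y$ and $Y'$ repeatedly into members and blocks. The main difficulty is to prevent $M$ from growing in this process.

*Blocks.*

**1.1 Lemma.**

1. *If $\emptyset\ne S\ne Y$, then $\operatorname{diam}S\ge\operatorname{gap}S/L$.*
2. *If $B_1\supsetneq\dots\supsetneq B_n$ are $M$-blocks and $\operatorname{diam}B_1\le t\operatorname{diam}B_n$, then $n$ is bounded in terms of $M$, $t$ and the doubling constant.*
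3. *Any block $S\ne Y$ can be partitioned into two nonempty saturated sets with gaps $\gtrsim\operatorname{gap}S$.*

**Proof:** Part (1) follows from (u3). For (2), points $x_m\in B_m\setminus B_{m+1}$ lie in $B_1$ at mutual distances at least $\operatorname{diam}B_n/M$.

For (3), put $r=\operatorname{gap}S$ and $s=r/(4L^2)$. Applying (u3) with radii $r$ and $r/(4L)$, we find distinct members $Z_1,Z_2\subset S$ of diameter at least $s$. Take $x\in Z_1$ and $y\in Z_2$, so that $d(x,y)\ge s/L$. A member $Z$ with $d(x,Z)+d(y,Z)<s/(2L^2)$ would have diameter at least $s/(2L)$, and would violate (u2) with one of $Z_1,Z_2$. Hence $\rho(x,y)\ge s/(2L^2)$. Take $S\cap H$ and $S\setminus H$, with $H$ given by (u4). ∎

**1.2 Lemma.** *Let $E\subset Y$ be nonempty, closed and saturated. Suppose that $\operatorname{diam}Z\le K\operatorname{dist}(Z,E)$ for all members $Z\not\subset E$, with $K$ absolute. Then $Y\setminus E$ has a partition into saturated sets $W$ such that*
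$$\operatorname{diam}W\approx\operatorname{gap}W\approx d(x,E)\quad\text{for all }x\in W.$$

**Proof:** Let $u(x,y)$ be the supremum of the gaps of saturated sets separating $x$ from $y$, or $0$ if there are none. Then $u$ satisfies the ultrametric inequality and vanishes on each member. Also $u\le d$, and $\rho\le Lu$ by (u4).

For $x\notin E$ put $\Delta(x)=d(x,E)$ and $\delta(x)=\inf_{w\in E}u(x,w)$. For any $w\in E$ and any member $Z$,
$$\Delta(x)\le d(x,Z)+(K+1)\,d(w,Z).$$
This is clear if $Z\subset E$, and follows from the hypothesis otherwise. Thus $\Delta(x)\le(K+1)\rho(x,w)$, and so
$$\delta(x)\le\Delta(x)\le L(K+1)\,\delta(x).$$

Put $W(x)=\{y:u(x,y)<\delta(x)/L\}$. By the ultrametric inequality, $\delta$ is constant on $W(x)$. So these sets partition $Y\setminus E$. They are saturated, and $\delta(x)/L\le\operatorname{gap}W(x)\le\Delta(x)$.

If $y\in W(x)$, then $\rho(x,y)<\Delta(x)$. So either $d(x,y)<\Delta(x)$, or $d(x,Z)+d(y,Z)<\Delta(x)$ for a member $Z$. Such a $Z$ is not in $E$ and is within $2\Delta(x)$ of $E$, so its diameter is at most $2K\Delta(x)$. In both cases $d(x,y)\le(2K+1)\Delta(x)$. The lower bound for $\operatorname{diam}W(x)$ comes from Lemma 1.1(1). ∎

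*Matching two blocks.*

Say that a two-point set $P$ *$A$-fits* a set $S$ if
$$\operatorname{diam}(P\cup S)\le A\min(\operatorname{diam}P,\operatorname{diam}S).$$

**1.3 Proposition.** *There are absolute $M$, $A$ and $\eta_1$ such that any two $M$-blocks $B\subset Y$, $B'\subset Y'$ have partitions*
$$B=E\sqcup\bigsqcup_jS_j,\qquad B'=E'\sqcup\bigsqcup_jS_j'$$
*over a common index set, with the following properties.*

1. *$E,E'$ are nonempty finite unions of members. There is an $\eta_1$-quasisymmetric homeomorphism $\varphi:E\to E'$ taking members of $\mathcal Y_i$ onto members of $\mathcal Y_i'$.*
2. *All $S_j$ and $S_j'$ are $M$-blocks.*
3. *For each $j$, some two-point set $P_j\subset E$ $A$-fits $S_j$, while $\varphi P_j$ $A$-fits $S_j'$.*

**Proof:** Start with an arbitrary $M\ge1$. We construct partitions for which $A$ and $\eta_1$ depend on $M$, but all $S_j,S_j'$ are $M_0$-blocks for an absolute $M_0\ge1$, independent of $M$. Taking $M=M_0$ then proves the proposition. Rescale so that $\operatorname{diam}B=\operatorname{diam}B'=1$, and put $g=1/M$.

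*Step 1. The sets $E$ and $E'$.* Let $\mathcal F_0$ consist of all members in $B$ of diameter at least $g/L$. It is nonempty by (u3). By (u2) and doubling, its cardinality is bounded in terms of $M$.

Fix $z\in Z_0\in\mathcal F_0$. For $r=g(4L)^{-m}$, $m=1,2,\dots$, the ball of radius $r$ about $z$ contains a member of diameter at least $r/L$ from any prescribed $\mathcal Y_i$. These members lie in $B$, are distinct, and are not in $\mathcal F_0$. Add the first few of them to $\mathcal F_0$, and proceed likewise in $B'$, to get families $\mathcal F,\mathcal F'$ having equally many members of each index $i$. Let $E,E'$ be their unions.

The diameters and mutual distances of the members in $\mathcal F$, and in $\mathcal F'$, lie in $[c,1]$, where $c=c(M)>0$. Define $\varphi$ member by member, using (u1). On each member it is quasisymmetric with absolute distortion. By $(*)$, both $\varphi$ and $\varphi^{-1}$ have moduli of continuity depending only on $M$. This controls the triples not contained in one member, and gives (1).

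We check that Lemma 1.2 applies to $E\cup(Y\setminus B)$ with $K=L(1+L^2)$. Let $Z\subset B$ be a member outside $\mathcal F$. Since $\operatorname{diam}Z<g/L$, its distance to $Y\setminus B$ and to $\bigcup\mathcal F_0$ is at least $\operatorname{diam}Z/L$. Let $D$ be its distance to an added member $Z_1$, chosen at radius $r$. If $\operatorname{diam}Z\le\operatorname{diam}Z_1$, then $\operatorname{diam}Z\le LD$. Otherwise $D\ge r/L^2$, and
$$\operatorname{diam}Z\le L\operatorname{dist}(Z,Z_0)\le L(D+r)\le KD.$$
We obtain partitions $\mathcal W$ of $B\setminus E$ and $\mathcal W'$ of $B'\setminus E'$ into blocks with an absolute constant.

*Step 2. Small blocks.* For an absolute $A_0$ and a small $\theta=\theta(M)>0$, the following hold, together with their analogues in $B'$.

- (i) Each $W\in\mathcal W$ of diameter less than $\theta$ is $A_0$-fitted by a two-point subset of $E$.
- (ii) Each two-point subset of $E$ of diameter less than $\theta$ $A_0$-fits some $W\in\mathcal W$.

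For (i), take $x\in W$. Since $d(x,Y\setminus B)\ge g$, there is $a\in E$ with $d(x,a)\approx\operatorname{diam}W$. Uniform perfectness of the member containing $a$ gives the second point. For (ii), let the set be $\{a,b\}$ and put $r=d(a,b)$. By (u3), the $r$-ball about $a$ contains a member $Z$ of diameter at least $r/L$. It lies in $B\setminus E$, and its points are at distance between $r/(LK)$ and $r$ from $E\cup(Y\setminus B)$. Take $W\supset Z$.

Decrease $\theta$ so that $2A_0\theta<c$. Form a bipartite graph on $\mathcal W\sqcup\mathcal W'$ as follows. Join $W$ to $W'$ if there is $P\subset E$, with $\operatorname{diam}P<\theta$ and $\operatorname{diam}\varphi P<\theta$, such that $P$ $A_0$-fits $W$ and $\varphi P$ $A_0$-fits $W'$.

Suppose $P_1,P_2$ give edges at the same $W$. Then $\operatorname{diam}(P_1\cup P_2)<c$, so $P_1\cup P_2$ lies in one member, where $\varphi$ has absolute distortion. Since $\operatorname{diam}(P_1\cup P_2)\approx\operatorname{diam}P_1\approx\operatorname{diam}P_2$, the same holds for the images, by $(*)$. So, with $\ell=\operatorname{diam}\varphi P_1$, all neighbours of $W$ have diameter and gap $\approx\ell$, and lie within distance $\lesssim\ell$ of $\varphi P_1$. Hence there are finitely many of them. Any nonempty union of them is a block fitted by $\varphi P_1$, with absolute constants. The same holds with the sides exchanged.

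Go through the edges in a sequence, deleting an edge whenever both its ends still have other edges. By local finiteness, no new isolated vertices appear. Each surviving edge has an end of valence 1. So the non-isolated vertices are partitioned into stars, each having an edge. Taking unions on the two sides of a star gives a pair $(S,S')$ satisfying (2) and (3) with absolute constants.

*Step 3. Isolated vertices.* By (i), (ii) and uniform continuity of $\varphi^{\pm1}$, the diameters of the isolated vertices are bounded below in terms of $M$. By doubling, their number is bounded in terms of $M$. On the other hand, uniform perfectness of members and (ii) give, for every $r$ below a threshold depending on $M$, a star with $\operatorname{diam}S\approx r$. We can therefore assign distinct stars to the isolated vertices, with $\operatorname{diam}S$, and hence $\operatorname{diam}S'$, bounded below in terms of $M$.

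Let $(S,S')$ be assigned to $W\in\mathcal W$. Split $S'=S_1'\sqcup S_2'$ by Lemma 1.1(3), and replace $(S,S')$ by the pairs $(S,S_1')$ and $(W,S_2')$. Treat isolated vertices of $\mathcal W'$ symmetrically. All sets in the new pairs are blocks with an absolute constant. Their diameters are at most 1 and are bounded below in terms of $M$. So (3) holds for them, with $A=A(M)$, using any two points which realize the diameter of a member of $\mathcal F$. ∎

**Proof of Theorem 0.1.** Apply Proposition 1.3 to $(Y,Y')$, then to each resulting pair $(S_j,S_j')$, and so on. By Lemma 1.1(2), every infinite descending chain of the blocks so obtained shrinks to a point. Define $f:Y\to Y'$ by the maps $\varphi$ on the sets $E$, and by matching the intersections of corresponding infinite chains. This is a bijection taking each block $B$ onto its partner $B'$. A member is not a point, so it lies in one of the sets $E$. Hence $f$ carries $\mathcal Y_i$ onto $\mathcal Y_i'$.

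Fix a block $B$ of the construction. For distinct $x,y\in B$, put $d_B(x,y)=\operatorname{diam}S_j$ if $x,y$ lie in the same $S_j$, and $d_B(x,y)=d(x,y)$ otherwise. Put $P_x=\{x\}$ for $x\in E$, and $P_x=P_j$ for $x\in S_j$. Properties (2) and (3) give
$$d_B(x,y)\approx\operatorname{diam}(P_x\cup P_y),\qquad d_{B'}(fx,fy)\approx\operatorname{diam}\varphi(P_x\cup P_y).$$
By $(*)$, there is an absolute increasing function $\omega\ge1$ such that
$$d_B(x,y)\le t\,d_B(x,z)\ \Longrightarrow\ d_{B'}(fx,fy)\le\omega(t)\,d_{B'}(fx,fz).\tag{a}$$
Taking the supremum over $y$, we get
$$\operatorname{diam}B\le t\,d_B(x,z)\ \Longrightarrow\ \operatorname{diam}B'\le2\omega(t)\,d_{B'}(fx,fz).\tag{b}$$

Now let $x,y,z$ be distinct, with $d(x,y)\le t\,d(x,z)$. Let $Y=B_0\supset B_1\supset\cdots$ be the blocks containing $x$. Let $B_p$ be the last one containing $y$, and $B_q$ the last one containing $z$. We bound $d(fx,fy)/d(fx,fz)$ in terms of $t$.

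If $p=q$, use (a). If $p>q$, then $d(fx,fy)\le\operatorname{diam}B_{q+1}'\le M\,d(fx,fz)$. If $p<q$, then
$$\operatorname{diam}B_{p+1}\le M\,d(x,y)\le Mt\,d(x,z)\le Mt\operatorname{diam}B_q,$$
so $q-p$ is bounded in terms of $t$ by Lemma 1.1(2). Using (a) in $B_p$ and (b) in $B_{p+1},\dots,B_q$, we get
$$d(fx,fy)\le\omega(t)\operatorname{diam}B_{p+1}'\le\omega(t)\big(2\omega(Mt)\big)^{q-p}d(fx,fz).$$

So the ratio is at most some $\Omega(t)<\infty$, and by symmetry the same holds for $f^{-1}$. The bound for $f^{-1}$ shows that the ratio is less than $\varepsilon$ when $t<1/\Omega(1/\varepsilon)$. Hence $f$ is quasisymmetric. ∎

## 2. $\mathcal Z$-boundaries for graphs of groups.

Here we prove Theorem 0.2(1).

### 2.1. The Bass–Serre tree.

Let $T$ be the minimal invariant subtree of the Bass–Serre tree. It contains all vertices with infinite stabilizer. The graph of groups is non-elementary exactly when $T$ is neither a point nor a line. A vertex $t$ has *type $i$* if it corresponds to a coset of $G_i$. The other vertices have finite stabilizer $G_t$ and finite valence.

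Choose a root $t_0$. The tree $T$ has no leaves, and every orbit of vertices is coarsely dense in it. Hence:

- (T1) every vertex has descendants of each type;
- (T2) every ray from $t_0$ contains infinitely many vertices with at least two children.

The group $G$ acts geometrically on a graph $\Gamma$ made of disjoint connected subgraphs $\Gamma_t$, one for each vertex of $T$, joined by single edges according to $T$. For $\Gamma_t$ take a Cayley graph of the vertex group with the cosets of the adjacent edge groups coned off, and attach the joining edges at the cone points. We identify these graphs with their vertex sets.

For a child $s$ of $t$, denote the ends of the joining edge by $p_s\in\Gamma_t$ and $o_s\in\Gamma_s$. Fix also $o=o_{t_0}\in\Gamma_{t_0}$. The map $s\mapsto p_s$ is finite-to-one, and the points $p_s$ are coarsely dense in $\Gamma_t$. Let $\Gamma^t$ be the union of $\Gamma_t$ and the graphs at all descendants of $t$.

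### 2.2. Models and their compactifications.

A metric space is *uniformly contractible* if every $r$-ball contracts in a concentric ball whose radius depends only on $r$. A *$\mathcal Z$-compactification* of $X$ is a metrizable compactification $\overline X=X\sqcup Y$ with a homotopy $h_\tau$ of $\overline X$ such that $h_0=\mathrm{id}$ and $h_\tau(\overline X)\subset X$ for $\tau>0$. It is *controlled* if, for a metric $\bar d$ on $\overline X$, we have $\bar d(x_n,y_n)\to0$ whenever $x_n\to\infty$ in $X$ and $d(x_n,y_n)$ is bounded. For a geometric action, control is the usual nullity condition on translates of compact sets.

In a $\mathcal Z$-compactification, $X$ is an AR if and only if $\overline X$ is. If $\overline X$ is a compact AR and $Y$ is closed, then $h$ exists as soon as the identity is a uniform limit of maps into $X$.

The next two lemmas are due to Guilbault and Moran [GM], following [Be]. We recall the proofs because we need the uniformity in the first.

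**2.2.1 Lemma.** *Let $P,X$ be models of finitely generated groups. Let $g_0:P\to X$ satisfy $d(g_0x,g_0y)\le\omega(d(x,y))$ for an increasing function $\omega$, and let its restriction to a closed set $A$ be continuous. Then $g_0|_A$ extends to a continuous map $g:P\to X$ whose distance from $g_0$ is bounded in terms of $P$, $X$ and $\omega$.*

**Proof:** Since $P$ is coarsely equivalent to a graph of bounded valence, it is covered by finitely many families, each consisting of uniformly bounded closed sets at mutual distances at least 1. Extend over one family at a time. On a set $Q$ of the current family, the part of the map already defined has image boundedly close to $g_0(Q)$. So it is null-homotopic in an open ball of controlled radius. By the homotopy extension theorem, it extends over $Q$ with values in that ball. ∎

**2.2.2 Lemma.** *Every $\mathcal Z$-boundary of a group is the remainder of a controlled $\mathcal Z$-compactification of any given model of the group.*

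**Proof:** Let $X'\sqcup Y$ be a controlled $\mathcal Z$-compactification of a model, and let $X$ be another model. Lemma 2.2.1 gives continuous coarse inverses $f:X\to X'$ and $g:X'\to X$, and a bounded homotopy $J$ from the identity to $gf$. Compactify $X$ by $Y$ so that $x_n\to y$ if and only if $fx_n\to y$. This compactification is controlled, and $f$, $g$, $J$ extend continuously by the identity on $Y$. By [GM, Lemma 3.1], the existence of such $f,g,J$ implies that it is a $\mathcal Z$-compactification. ∎

### 2.3. Limit sets of the factors.

Let $\overline X=X\sqcup Y$ be a controlled $\mathcal Z$-compactification of a model of $G$. Choose coarse inverses $q:X\to\Gamma$ and $j:\Gamma\to X$. After a bounded change we may assume $qj=\mathrm{id}$. Since $X$ is contractible, we may also assume that $h_1$ is the constant map to $j(o)$.

The *limit set* of $A\subset\Gamma$ is $Y\cap\overline{j(A)}$. By control, it equals $Y\cap\overline{q^{-1}(A)}$. Let $Z_t$ and $H_t$ be the limit sets of $\Gamma_t$ and $\Gamma^t$. For $t$ of type $i$, the set $Z_t$ is the limit set of the corresponding coset of $G_i$. For the other vertices it is empty.

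**2.3.1 Lemma.** *For $s\ne t_0$ put $X^s=q^{-1}(\Gamma^s)$.*

1. *Each $y\in Y$ has an open neighbourhood $U$ in $\overline X$ such that $U\cap X$ is contained in $X^s$ or disjoint from it. In particular, $H_s$ is clopen in $Y$.*
2. *The $\bar d$-diameters of the sets $X^s\cup\{j(p_s)\}$ tend to $0$.*

**Proof:** The frontier $F_s$ of $X^s$ in $X$ lies within uniformly bounded distance of $j(p_s)$. Take a connected open neighbourhood $U$ of $y$ missing $F_s$. The homotopy $h$ shows that $U\cap X$ is path connected, which gives (1).

Suppose (2) fails. Then there are distinct $s_n$ and points $x_n\in X^{s_n}$ with $j(p_{s_n})\to y\in Y$ and $x_n\to x\ne y$. By control, $F_{s_n}\to y$. The path $h_\tau(x_n)$ runs in $X$ from $X^{s_n}$ to $j(o)\notin X^{s_n}$, so it meets $F_{s_n}$ at some time $\tau_n$. Passing to a subsequence with $\tau_n\to\tau$, we get $h_\tau(x)=y$. This forces $\tau=0$ and $x=y$, a contradiction. ∎

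**2.3.2 Proposition.** *The families $\mathcal Y_i=\{Z_t:t\text{ of type }i\}$ form a regular family in $Y$.*

**Proof:** We claim that
$$H_t=Z_t\sqcup\bigsqcup_{s\text{ a child of }t}H_s.\tag{$**$}$$
Disjointness follows from Lemma 2.3.1(1). A sequence in $\Gamma^t$ has a subsequence lying in $\Gamma_t$, or in one $\Gamma^s$, or in distinct sets $\Gamma^s$. In the last case any limit of its image under $j$ is in $Z_t$, by Lemma 2.3.1(2). This proves $(**)$.

So the $Z_t$ are disjoint, and the $H_t$ are saturated clopen sets whose diameters tend to $0$. This gives (a2). For (a5), apply $(**)$ at the last $t$ for which $H_t$ contains both points.

A point of $Z_t$ is a limit of points $j(p_s)$, and hence of sets $H_s$, for distinct children $s$ of $t$. A point in no $Z_t$ is the intersection of a descending sequence of sets $H_s$. By (T1), every $H_s$ contains members of each $\mathcal Y_i$. This gives (a3) and (a4). ∎

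**2.3.3 Proposition.** *If $G_t$ is infinite, then $Z_t$ is a $\mathcal Z$-boundary of $G_t$.*

**Proof:** Take $t$ as the root, and put $N=\overline X\setminus Z_t$. Then $\overline X$ is a $\mathcal Z$-compactification of $N$, and $N$ is an AR. We find a metric on $N$ which makes it a model of $G_t$ and makes the compactification controlled.

Define a surjection $\pi:N\to\Gamma_t$ by $\pi=q$ on $q^{-1}(\Gamma_t)$, and $\pi=p_s$ on $X^s\cup H_s$ for each child $s$ of $t$. On $X$, this is $q$ followed by a 1-Lipschitz retraction of $\Gamma$. Near each point of $Y\setminus Z_t$ it is constant, by Lemma 2.3.1(1). So, for some $R$, every point of $N$ has a neighbourhood whose image has diameter at most $R$. Preimages of finite sets are relatively compact in $N$.

Embed $\Gamma_t$ isometrically in $\ell^\infty$. A partition of unity gives a continuous map $\psi:N\to\ell^\infty$ within $R$ of $\pi$. Put
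$$d_N(x,y)=\bar d(x,y)+\|\psi x-\psi y\|.$$
This is a proper metric inducing the topology of $N$, and $\pi$ is a quasi-isometry for it. By control of $\overline X$ and Lemma 2.3.1(2), $\bar d(x,j\pi x)\to0$ as $\pi x\to\infty$. Hence $\overline X$ is controlled with respect to $d_N$.

It remains to check uniform contractibility. For $v\in\Gamma_t$, let $N_v(r)$ be the preimage under $\pi$ of the $r$-ball about $v$. By relative compactness, a short initial part of $h$ moves $N_v(r)$, within $N_v(r+R)$, into $A=X\cap N_v(r+R)$. Define $g_0:X\to X$ to be the identity on the closure of $A$ in $X$, and the constant $j(v)$ elsewhere.

If $x\in A$ and $y\in X\setminus A$, then $\pi x\ne\pi y$, so every path in $\Gamma$ from $qx$ to $qy$ passes through $\pi x$. Hence $d(x,jv)$ is bounded in terms of $r$ and $d(x,y)$. Thus Lemma 2.2.1 applies to $g_0$, with $\omega$ independent of $v$. It gives a continuous map $g:X\to X$ which fixes $A$ and has image in $N_v(r')$, where $r'$ depends only on $r$. Composing a contraction of $X$ with $g$ contracts $A$ in $N_v(r')$. ∎

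### 2.4. A compactification with prescribed limit sets.

Suppose every $G_i$ has a $\mathcal Z$-boundary. For $t$ of type $i$, let $X_t$ be a copy of a fixed model of $G_i$, and let $j_t:\Gamma_t\to X_t$ be a copy of a fixed coarse equivalence. For the other vertices, let $X_t$ be a point. For each child $s$ of each $t$, join $j_t(p_s)$ to $j_s(o_s)$ by a unit segment. Call the result $X$, and measure distances in it by adding distances in consecutive pieces.

The space $X$ is proper and coarsely equivalent to $\Gamma$. It is also uniformly contractible. To contract a ball, first contract its intersections with the finitely many $X_t$ that it meets, dragging the segments along. The resulting map factors through a finite tree.

For each $t$ with $G_t$ infinite, choose any $\mathcal Z$-boundary $Z_t$ of $G_t$. By Lemma 2.2.2, there is a controlled $\mathcal Z$-compactification $\overline X_t=X_t\sqcup Z_t$. For the other vertices put $Z_t=\emptyset$.

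Enumerate the vertices as $t_0,t_1,\dots$, with parents before children. Give $\overline X_{t_n}$ a metric of diameter at most $2^{-n}$, and give the segment joining it to its parent the length $2^{-n}$. Let $(\overline X,\bar d)$ be the completion of the union of these pieces. It is compact, and
$$\partial X:=\overline X\setminus X=\bigsqcup_tZ_t\sqcup\partial T,$$
where $\partial T$ is the set of rays from $t_0$. The attaching points are locally finite in each $X_t$, so $X$ is open in $\overline X$ and keeps its topology.

**2.4.1 Proposition.** *The space $X$ is a model of $G$, and $\overline X$ is a controlled $\mathcal Z$-compactification of it in which $\Gamma_t$ has limit set $Z_t$.*

**Proof:** Let $K_n$ be the union of $\overline X_{t_0},\dots,\overline X_{t_n}$ and the segments between them. It is a compact AR. The retraction $r_n:\overline X\to K_n$ which collapses the remaining branches moves points by at most $2^{1-n}$.

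Each $K_m$ strongly deformation retracts to $K_{m-1}$, with tracks of diameter at most $2^{1-m}$. Concatenating these deformations gives a homotopy from $r_n$ to the identity with tracks of diameter $O(2^{-n})$. By Hanner's theorem [GM, Section 2], a compactum dominated by absolute neighbourhood retracts through arbitrarily small homotopies is itself one. Being contractible, $\overline X$ is an AR.

Follow $r_n$ by small pushes of $\overline X_{t_0},\dots,\overline X_{t_n}$ off their remainders, fixing the finitely many ends of segments of $K_n$. This approximates the identity by maps into $X$. So $\overline X$ is a $\mathcal Z$-compactification, and $X$ is an AR.

Finally, fix $n$ and $R$, and let $x\to\infty$ in $X$ with $d(x,y)\le R$. Either $r_nx=r_ny$, or both these points are within $d$-distance $R$ of $x$. In the latter case they eventually lie far out in a single $X_{t_m}$ with $m\le n$. By control of $\overline X_{t_m}$, we get $\limsup\bar d(x,y)\le2^{2-n}$. Since $n$ is arbitrary, $\overline X$ is controlled. The claim about limit sets is clear. ∎

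### 2.5. Proof of Theorem 0.2(1).

By Propositions 2.3.2, 2.3.3 and 2.4.1, one assertion remains. Let $Y$ have a regular family in which the members of $\mathcal Y_i$ are $\mathcal Z$-boundaries of $G_i$. We make the choices in Subsection 2.4 so that $\partial X\cong Y$.

Call a nonempty saturated clopen subset of $Y$ a *cell*. By (a5) and compactness, each member, and each point outside the members, has a neighbourhood basis of cells. By (a3) and (a4), each cell contains infinitely many members of every $\mathcal Y_i$. In particular, a cell can be partitioned into any finite number of cells.

**2.5.1 Lemma.** *Let $Z$ be a member in a cell $H$, and let $(z_n)$ be a sequence in $Z$ whose set of subsequential limits is $Z$. Then $H\setminus Z$ has a partition into cells $A_n$ with $\operatorname{diam}(A_n\cup\{z_n\})\to0$.*

**Proof:** Take cells $H=U_0\supsetneq U_1\supsetneq\cdots$ with intersection $Z$. By (a2), the diameters of members in $U_m\setminus U_{m+1}$ tend to $0$ uniformly as $m\to\infty$. So we can cut each of these differences into finitely many cells, obtaining a sequence of cells $A_n$ with diameters tending to $0$.

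Pick $a_n\in A_n$. By (a3), the set of subsequential limits of $(a_n)$ is $Z$. A theorem of von Neumann (see [Ha]) says that if two sequences in a metric compactum have the same subsequential limits, then one can be permuted so that the distances between corresponding terms tend to $0$. Apply it to $(a_n)$ and $(z_n)$. ∎

List all members and all cells of $Y$ in one sequence. A member is *pending* in a cell $H$ if it lies in $H$. A cell $C$ is *pending* in $H$ if $H$ meets both $C$ and its complement.

Put $H_{t_0}=Y$. Suppose the cell $H_t$ is defined, and let $C$ be the first item of the list pending in it. We choose a set $Z_t\subset H_t$, which is a member of $\mathcal Y_i$ if $t$ has type $i$ and is empty if $G_t$ is finite. We then choose $\overline X_t=X_t\sqcup Z_t$ as in Subsection 2.4, and partition $H_t\setminus Z_t$ into cells $H_s$ indexed by the children of $t$. We require the following.

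- (r1) If $C\in\mathcal Y_i$ and $t$ has type $i$, then $Z_t=C$.
- (r2) If $C\in\mathcal Y_i$ and $t$ does not have type $i$, then $C\subset H_s$ for a child $s$ on a shortest descending path from $t$ to a vertex of type $i$.
- (r3) If $C$ is a cell and $t$ has at least two children, then $C$ is pending in no $H_s$.
- (r4) If $s_n$ are children of $t$ and $j_t(p_{s_n})\to z\in Z_t$ in $\overline X_t$, then $H_{s_n}\to z$ in $Y$.

The path in (r2) exists by (T1). For finite $G_t$ the requirements can clearly be met. For infinite $G_t$, rules (r2) and (r3) are met by setting aside one cell for one child. In (r2) this is a neighbourhood of $C$ in $H_t\setminus Z_t$. In (r3) it is whichever of $H_t\cap C$ and $H_t\setminus C$ misses $Z_t$. To get (r4), apply Lemma 2.5.1 to the rest of $H_t$ and the remaining children $s$, taking for $z_s$ a point of $Z_t$ nearest to $j_t(p_s)$ in $\overline X_t$. These points accumulate at all of $Z_t$, by control and coarse density.

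Along a ray from $t_0$, the position of the first pending item never decreases. By (r1)–(r3) and (T2), it is not eventually constant. So the intersection of the sets $H_t$ along the ray is saturated, contains no member, and is split by no cell. By (a5), it is a single point. We obtain a bijection $\Phi:\partial X\to Y$ which is the identity on each $Z_t$ and sends a ray to this point.

To check continuity, let $x_n\to x$ in $\partial X$. If $x$ is a ray, then for each $t$ on it, $\Phi(x_n)\in H_t$ for large $n$. These sets shrink to $\Phi(x)$. If $x\in Z_t$, then for large $n$ either $x_n\in Z_t$, or $x_n$ lies in the branch at a child $s_n$ of $t$. In the latter case $\bar d(j_t(p_{s_n}),x)\le\bar d(x_n,x)$ and $\Phi(x_n)\in H_{s_n}$, so (r4) applies. Thus $\Phi$ is continuous, and hence a homeomorphism. ∎

## 3. Gromov boundaries.

We first give a criterion for (u2) and (u4) which is preserved by quasisymmetries.

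**3.1 Lemma.** *Let $Y$ be a metric compactum with closed subsets $H_t,Z_t$, indexed by the vertices of a countable rooted tree. Suppose that $H_{t_0}=Y$, that $(**)$ holds, and that the $H_t$ shrink to a point along each ray. Let $\mathcal Y$ consist of the nonempty $Z_t$. Assume that, for some $K$, all $H_t$ are $K$-blocks, and for each child $s$ of each $t$,*
$$
\operatorname{dist}(H_s,Z_t)\le K\operatorname{diam}H_s\ \text{ if }Z_t\ne\emptyset,\qquad
\operatorname{diam}H_t\le K\operatorname{diam}H_s\ \text{ if }Z_t=\emptyset.
$$
*Then (u2) and (u4) hold in $Y$ and in every quasisymmetric image of $Y$.*

**Proof:** By $(*)$, the hypotheses pass to quasisymmetric images, so it suffices to treat $Y$. Two distinct vertices can be named $s,t$ so that $s$ is not a descendant of $t$. Then $Z_s$ misses $H_t$, and $\operatorname{dist}(Z_s,Z_t)\ge\operatorname{diam}Z_t/K$. This is (u2).

Let $\rho(x,y)>0$, and let $t$ be the last vertex with $x,y\in H_t$. If $Z_t=\emptyset$, take the child $s$ with $x\in H_s$. Then $y\notin H_s$ and $\operatorname{gap}H_s\ge d(x,y)/K^2$. If $Z_t\ne\emptyset$, we may assume $d(x,Z_t)\ge\rho(x,y)/2$. Again $x\in H_s$ and $y\notin H_s$ for a child $s$, and $d(x,Z_t)\le K(K+1)\operatorname{gap}H_s$. This is (u4). ∎

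**Proof of Theorem 0.2(2).** By Theorem 0.1, it suffices to show that every quasisymmetric image of $\partial G$ is a uniform amalgam of the $\partial G_i$. Constants may now depend on $G$.

Identify $\partial G$ with $\partial\Gamma$, with a visual metric $d(x,y)\approx e^{-\varepsilon(x|y)_o}$. Boundaries of non-elementary hyperbolic groups are Ahlfors regular [Co], hence doubling and uniformly perfect. The subgraphs $\Gamma_t$ and $\Gamma^t$ are convex. Put
$$Z_t=\partial\Gamma_t,\qquad H_t=\partial\Gamma^t,\qquad r_t=e^{-\varepsilon d(o,o_t)}.$$
Following geodesic rays from $o$ gives $(**)$.

Every path from $o$ into $\Gamma^t$ passes through $o_t$. So $d(x,y)\approx r_te^{-\varepsilon(x|y)_{o_t}}$ on $H_t$. There are finitely many pointed graphs $(\Gamma_t,o_t)$ up to isomorphism, and (u1) follows.

We also have $\operatorname{diam}H_t\lesssim r_t\lesssim\operatorname{gap}H_t$. By uniform perfectness, $\operatorname{diam}H_t\approx r_t$. Let $s$ be a child of $t$. If $G_t$ is finite, then $r_s\approx r_t$. If $G_t$ is infinite, then $p_s$ is uniformly close to a geodesic ray from $o_t$ in $\Gamma_t$, so $\operatorname{dist}(H_s,Z_t)\lesssim r_s$. Thus Lemma 3.1 applies.

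For (u3), we use the standard self-similarity of $\partial G$. There is $r_0>0$ such that, for each $y$ and each $r\le\operatorname{diam}\partial G$, some $g\in G$ maps $B(g^{-1}y,r_0)$ into $B(y,r)$, multiplying distances by factors $\approx r$. (Choose $g$ with $go$ near the ray from $o$ to $y$, at a depth $n$ for which $e^{-\varepsilon n}$ is a small fixed multiple of $r$.) The group $G$ preserves $\mathcal Y_i$, and can move any proper closed subset of $\partial G$ into any nonempty open set. By compactness, every $r_0$-ball contains one of finitely many fixed members of $\mathcal Y_i$. Applying $g$ gives (u3).

Finally, let $f$ be an $\eta$-quasisymmetry from $\partial G$ onto a metric space. Doubling and (u1) pass to the image, and Lemma 3.1 gives (u2) and (u4) there. Given a ball $B(fy,r)$ with $r$ at most the diameter, use uniform perfectness to choose $y_1$ with $r\lesssim d(fy,fy_1)<r/\eta(1)$. Apply (u3) to the ball of radius $d(y,y_1)$ about $y$. The resulting member $Z$ satisfies $fZ\subset B(fy,r)$. By $(*)$ with $P=Z\cup\{y,y_1\}$ and $Q=Z$, also $\operatorname{diam}fZ\gtrsim r$. ∎

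**3.2 Example.** *For $0<\lambda<2/27$, the Julia set $J$ of $f(z)=z^2+\lambda z^3$ is quasisymmetric to $\partial(\pi_1\Sigma*\mathbb Z)$, where $\Sigma$ is a closed hyperbolic surface.*

Let $D=\{|z|<2/\lambda\}$. Points outside $D$ escape to infinity, and the nonzero critical value $4/(27\lambda^2)$ is outside $\overline D$. So $f^{-1}(D)$ consists of two discs $U_0\ni0$ and $U_1$, compactly contained in $D$ and mapped with degrees 2 and 1. By the straightening theorem [DH], the Julia set $\gamma$ of $f|_{U_0}$ is a quasicircle.

Consider all univalent maps $g:D\to D$ obtained by following $(f|_{U_1})^{-1}$ with a branch of $(f|_{U_0})^{-n}$, $n\ge0$. Then $J=\gamma\sqcup\bigsqcup_gg(J)$. The branches extend to a fixed simply connected domain in $D\setminus\{0\}$ containing $\overline U_1$ and a point of $\gamma$. So Koebe's distortion theorem gives $\operatorname{dist}(gJ,\gamma)\lesssim\operatorname{diam}gJ$.

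For finite compositions $g_t$ of these maps, put $H_t=g_t(J)=J\cap g_t(D)$ and $Z_t=g_t(\gamma)$. By Koebe's theorem, the $g_t|_J$ are uniformly bi-Lipschitz up to scaling, and the $H_t$ are blocks with a common constant. They shrink along rays, as in Lemma 1.1(2). So (u1) holds and Lemma 3.1 applies. The $Z_t$ are the nondegenerate components of $J$.

Preimages of the fixed point in $U_1$ are dense in $J$, and each lies in arbitrarily small sets $H_t$. So every nonempty open subset of $J$ contains a member. Since $f$ is hyperbolic, each small disc centred on $J$ is mapped by an iterate, univalently and with bounded distortion, over a disc of fixed radius centred on $J$. Pulling back members gives (u3), as in the proof above. Now apply Theorem 0.2(2).

## 4. Boundaries of torsion-free groups.

**Proof of Corollary 0.3.** We first compare definitions. A group with a $\mathcal Z$-structure in Bestvina's sense has a finite classifying space, by West's theorem (see [GM, Section 2]). For a group with a finite classifying space, our $\mathcal Z$-boundaries are those of [Be]. This follows from Lemma 2.2.2 and the finite dimensionality of $\mathcal Z$-boundaries [Mo].

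Moreover, $G$ has a finite classifying space if and only if all $G_i$ do. For the nontrivial direction, each $G_i$ is a retract of $G$, so its classifying space is finitely dominated. Wall's obstruction for $G$ is the sum of the images of those for the factors. The retraction onto $G_i$ sends it to the obstruction for $G_i$, which therefore vanishes. Thus Theorem 0.2(1) holds for $G$ with Bestvina's definition.

For a $\mathcal Z$-boundary $Z$ of $G_i$, the reduced Čech cohomology $\check H^n(Z)$ is $H^{n+1}(G_i;\mathbb ZG_i)$ [Be]. It vanishes for $n=0$ and not for $n=\operatorname{cd}G_i-1$. So $Z$ is a nondegenerate continuum. By (a5), the members of a family as in Theorem 0.2(1) are then exactly the nondegenerate components. This gives necessity in (1).

Conversely, the nondegenerate components of a compactum always satisfy (a5). Under the conditions in (1), each nonempty open set meets infinitely many components which are $\mathcal Z$-boundaries of $G_i$. Run through all pairs $(U,i)$, with $U$ in a countable basis, and put into $\mathcal Y_i$ one such component which meets $U$ and is not yet used. Assign each remaining component to any $i$ for which it is a $\mathcal Z$-boundary of $G_i$. The resulting family is regular, which proves (1).

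Assume the first hypothesis of (2). Then the $G_i$ have finitely many $\mathcal Z$-boundaries altogether. In any $\mathcal Z$-boundary of $G$, the components homeomorphic to any one of them have dense union. By [Sw, Theorem 0.2], every $\mathcal Z$-boundary of $G$ is the dense amalgam of these spaces.

Otherwise, after renumbering, $G_1$ has a $\mathcal Z$-boundary $A$ such that every $G_j$ has a $\mathcal Z$-boundary $B_j\not\cong A$. For a set $S$ of vertices of type 1, apply Proposition 2.4.1 with $Z_t=A$ for $t\in S$, and with $Z_t=B_j$ for all other vertices $t$ of type $j$. Call the resulting boundary $Y_S$.

The space of components of $Y_S$ is a Cantor space $\mathcal C$. It consists of $\partial T$ and the vertices with infinite stabilizer. Its topology is generated by the images of the sets $H_t$ and their complements, so it does not depend on $S$. The vertices of type 1 are dense in $\mathcal C$. Hence every closed nowhere dense set $K\subset\mathcal C$ is the set of accumulation points of some $S$.

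Since $S$ is the set of components homeomorphic to $A$, the space $Y_S$ determines $K$ up to homeomorphism. Every zero-dimensional compactum occurs as such a $K$, and there are continuum many of these [Re]. So $G$ has continuum many $\mathcal Z$-boundaries. This is also the number of all metric compacta up to homeomorphism.

Finally, let $S$ be a single vertex. By [KS, Theorem B], a disconnected $E\mathcal Z$-boundary with more than two points is a dense amalgam of connected spaces. In such an amalgam, every nondegenerate component is homeomorphic to infinitely many others. But $Y_S$ has exactly one component homeomorphic to $A$. So it is not an $E\mathcal Z$-boundary of any group. ∎

The second alternative of Corollary 0.3(2) does occur. It holds for the free product of $\mathbb Z$ with the Croke–Kleiner group, since the latter has two non-homeomorphic CAT(0) boundaries [CK].
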